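\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\rs}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\title{Secure Error Correction for Network Coding\\ at Every Packet Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A source sends $n$ packets of $m$ symbols through an unknown linear network, in which an adversary reads $\mu$ links and overwrites $t$ links. When a small error probability is allowed, the best secret rate has been known only in the limit of long packets. This paper determines it at every packet length, up to about one symbol per packet when the field is large. No secret can be sent if $n\le 2t+\mu$. Otherwise the limit is the maximum of $x(m-t-\mu-x)$ symbols over $t<x\le n-t-\mu$. For $m\ge 2n-t-\mu$ this equals $(n-t-\mu)(m-n)$, so the adversary costs $t+\mu$ packets and almost nothing in header length. An explicit scheme attains the limit with statistical secrecy, in polynomial time and without a shared key. A randomized construction attains it to leading order over every fixed field. For a known network with additive errors and $n>t+2\mu$, the limit is $(n-t-\mu)(m-t)$, and for $m\ge 2t+3$ it is again attained explicitly.
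\end{abstract}

\section{Introduction}

Consider a source that sends $n$ packets, each of $m$ symbols from $\F$, through a network performing random linear network coding \cite{Ho}. An adversary reads $\mu$ links and corrupts $t$ links. A scheme is \emph{universal} if it delivers a secret message for every topology and every network code. Silva and Kschischang \cite{SK,SKj} showed that, with zero error and perfect secrecy, the optimal message size is $(n-2t-\mu)m$ symbols when $m\ge n$ and the destination knows the transfer matrix. For an unknown transfer matrix they add a header and send $(n-2t-\mu)(m-n)$ symbols. They also note that a vanishing error probability permits higher rates, at the price of asymptotically long packets.

The long-packet limit is now well understood. Jaggi \emph{et al.}\ \cite{Jaggi} reach $n-t$ packets, without secrecy, when $n>2t+\mu$. For additive errors, Yao \emph{et al.}\ \cite{Yao} reach $n-t-\mu$ secret packets in polynomial time; see also \cite{Hayashi}. For an adversary that overwrites packets, Zhang \emph{et al.}\ \cite{Zhang} treat parallel links and Li \emph{et al.}\ \cite{Li} treat general networks. When the links read and the links overwritten may be distinct, the secrecy capacity is $n-t-\mu$ packets if $n>2t+\mu$, and zero otherwise.

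All of these results let $m$ grow with $n$ fixed. The header in the preprint version of \cite{Yao} has on the order of $n^5\log q$ symbols, and the random codes of \cite{Li} come without an efficient decoder. For $m$ comparable to $n$, the capacity was found by Silva, Kschischang and K\"otter \cite{SKK} when the errors are uniformly random and nobody eavesdrops. This leaves open how much can be sent against an adversary with packets of a given length, and whether it can be sent efficiently.

In this paper we answer both questions. Suppose that the network has full rank and $n>2t+\mu$. We show that the largest message size is essentially
\[
 \max_{t<x\le n-t-\mu} x(m-t-\mu-x)
\]
symbols, or zero if this is negative. Over large fields, an explicit polynomial-time scheme comes within $n-t-\mu+2$ symbols of this value, and no scheme exceeds it by more than $\log_q(350n)$. The adversary may be adaptive, and rank deficiency is also covered. For $m\ge 2n-t-\mu$ the scheme sends
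\[
 (n-t-\mu)(m-n-1)-2
\]
symbols. Its header is thus one symbol longer than that of unprotected random network coding.

As an example, take $n=32$, $t=\mu=4$, $q=2^{64}$ and $m=188$, so that a packet has about 1500 bytes. The scheme sends $3718$ symbols, with error and leakage below $3\cdot10^{-6}$. The upper bound is less than $3745$, and the zero-error scheme of \cite{SK} sends $3120$.

Our starting point is the error trap of \cite{SKK}, a block of zeros that exposes a random error to the decoder. An adversary who knows where the trap lies can avoid it, so we place it at a secret position. Zero rows protected by a secret appear in \cite{Jaggi,Yao}, and hiding a short key inside a codeword is a theme of \cite{Yao,GS}. The difficulty with short packets is that there is no room to send the key separately. We therefore never send it separately. Random vectors mixed into the packets hide both the message and the trap, and the decoder discards these vectors as if they were errors. It then recognizes the trap by a rank condition that no injection of $t$ packets can imitate. The converse adds a counting argument to the symmetrization attack of \cite{Zhang}, which we also apply to transmitted matrices of low rank.

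Secrecy here is statistical, whereas \cite{SK,Yao,Li} obtain perfect secrecy. Our upper bounds apply to both notions.

Section~\ref{sec:background} collects the background, and Section~\ref{sec:problem} states the problem. Section~\ref{sec:special} treats secrecy alone, and then error control with a shared key. Section~\ref{sec:scheme} removes the key and gives the schemes, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:coherent} treats a known transfer matrix, and Section~\ref{sec:conclusion} concludes.

\section{Background}
\label{sec:background}

\subsection{Notation}

The row space of a matrix $X$ is denoted by $\rs{X}$. We use two standard estimates. First, for $i\le j$, a uniform $i\times j$ matrix over $\F$ has rank $i$ with probability greater than $1/4$, and fails to do so with probability at most
\begin{equation}\label{eq:rank}
 q^{i-j}/(q-1).
\end{equation}
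Second, the number of $j$-dimensional subspaces of $\F^m$ lies between $q^{j(m-j)}$ and $4q^{j(m-j)}$ \cite{KK}.

\subsection{Vandermonde Bases}

Let $\gamma$ be a primitive element of $\F$, which we regard as part of the description of the field. For $m<q$ and $z\ne0$, define the invertible matrix
\[
 T_m(z)=\big[(z\gamma^{j})^{i}\big]_{0\le i,j<m}.
\]
If a row vector $f$ is read as a polynomial of degree less than $m$, then $fT_m(z)$ lists its values at $z,z\gamma,\dots,z\gamma^{m-1}$. The first lemma is the rank condenser of \cite{FS}, which builds on \cite{GR}.

\begin{lemma}\label{lem:condense}
Let $U\subseteq\F^m$ have dimension $u$. For all but at most $um$ nonzero $z$, no nonzero vector of $U$ is annihilated by the first $u$ columns of $T_m(z)$.
\end{lemma}
\begin{IEEEproof}
Choose a basis $f_1,\dots,f_u$ of monic polynomials with distinct degrees $e_1,\dots,e_u$. The polynomial $\det[f_i(z\gamma^{j-1})]$ in $z$ has degree $\sum e_i\le um$. Its leading coefficient is the Vandermonde determinant of the distinct elements $\gamma^{e_i}$, which is nonzero.
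\end{IEEEproof}

\begin{lemma}\label{lem:minors}
If the $2m$ points $z\gamma^j$, $z'\gamma^j$, $0\le j<m$, are distinct, then every square submatrix of $T_m(z)^{-1}T_m(z')$ is nonsingular.
\end{lemma}
\begin{IEEEproof}
A singular $j\times j$ submatrix would place a nontrivial combination of $j$ columns of $T_m(z')$ in the span of $m-j$ columns of $T_m(z)$. But $m$ Vandermonde columns at distinct points are independent.
\end{IEEEproof}

\subsection{Linear Network Coding}

The transmitted packets are the rows of $X\in\F^{n\times m}$. In the absence of errors, a destination that collects $N\ge n$ packets obtains $AX$ for some $A\in\F^{N\times n}$. We allow a rank deficiency $\rho$, meaning that $\rank A\ge n-\rho$. The system is \emph{coherent} if the destination knows $A$, and \emph{noncoherent} otherwise.

\section{Problem Statement}
\label{sec:problem}

We consider one destination, and until Section~\ref{sec:coherent} a noncoherent system. The adversary knows the scheme, has private coins and has unlimited computing power.

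It first chooses $\mu$ row vectors in $\F^n$ one at a time, and after each choice it learns the corresponding combination of the rows of $X$. Altogether it observes
\[
 W=BX,\qquad B\in\F^{\mu\times n}.
\]
When $\mu\le n$ we may assume that $B$ has rank $\mu$, since a dependent query gives nothing new. The adversary's \emph{view} consists of $W$ and its coins.

As a function of its view, the adversary then chooses $A$ with $\rank A\ge n-\rho$, together with $D\in\F^{N\times t}$, $C\in\F^{t\times n}$ and $Z\in\F^{t\times m}$. The destination receives
\begin{equation}\label{eq:channel}
 Y=AX+D(Z-CX).
\end{equation}
The term $CX$ lets the adversary replace packets that it has not read, and $C=0$ gives additive errors. Reading downstream of a corrupted link is also covered, because the adversary can subtract what it has injected.

A \emph{$(k,\eps)$ scheme} consists of a message set $\calS$ of size $q^k$, a stochastic encoder and a decoder. The two ends share no randomness, and two conditions must hold.
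\begin{itemize}
\item \emph{Reliability:} for every message and every adversary, even one that knows the message, the error probability is at most $\eps$.
\item \emph{Secrecy:} for every adversary, the views under any two messages have total variation distance at most $\eps$.
\end{itemize}

The answer is expressed through
\[
 d=n-t-\rho-\mu,\qquad \ell=m-t-\mu,
\]
and
\begin{equation}\label{eq:K}
 K=\max\big(\{0\}\cup\{x(\ell-x): x\in\mathbb{Z},\ t<x\le d\}\big).
\end{equation}
If $d>t$ and $\ell\ge2d$, then $K=d(m-n+\rho)$.

\section{Special Cases}
\label{sec:special}

Fix integers $\sigma\ge0$ and $1\le x\le d-2\sigma$, and put
\[
 \nu=\mu+\sigma,\qquad \eta=q^{-\sigma}/(q-1).
\]
The information will be carried by the row space of a random matrix $\Gamma\in\F^{x\times m}$. The source transmits
\begin{equation}\label{eq:mask}
 X=P_1\Gamma+P_2V,
\end{equation}
where $P_1\in\F^{n\times x}$, $P_2\in\F^{n\times\nu}$ and $V\in\F^{\nu\times m}$ are uniform and independent of everything else. The destination will not need to learn any of these three matrices.

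\subsection{Security Only}

\begin{proposition}\label{prop:secrecy}
Under (\ref{eq:mask}), the views for any two distributions of $\Gamma$ have total variation distance at most $\eta$.
\end{proposition}
\begin{IEEEproof}
Fix the adversary's coins and a value $w\in\F^{\mu\times m}$. This value determines the queries that lead to it, and hence $B$. The event $W=w$ is the event $BX=w$.

The matrix $BP_2$ is uniform, so it has rank $\mu$ with probability at least $1-\eta$. Condition on $P_1$ and on such a $P_2$. Choose $\Theta$ with $BP_2\Theta=I$, and set
\begin{equation}\label{eq:shift}
 V'=V+\Theta BP_1\Gamma .
\end{equation}
Then $V'$ is uniform and independent of $\Gamma$, and $BX=BP_2V'$. Hence $W=w$ has conditional probability $q^{-\mu m}$. It follows that $\Pr[W=w]\ge(1-\eta)q^{-\mu m}$ for every $w$ and every distribution of $\Gamma$.
\end{IEEEproof}

\subsection{Error Control With a Shared Key}

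Suppose for the moment that both ends know a secret random subspace $\Lambda\subseteq\F^m$, and that the source chooses $\Gamma$ with $\rs\Gamma\subseteq\Lambda$.

\begin{proposition}\label{prop:trap}
Suppose that $\Pr[\Lambda\cap U\ne0]\le\delta_1$ for every fixed subspace $U$ of dimension at most $t+\nu$. Then, for every adversary,
\[
 \Pr\big[\rs Y\cap\Lambda=\rs\Gamma\big]\ge1-2\eta-\delta_1 .
\]
\end{proposition}
\begin{IEEEproof}
Fix the coins and $w$, and with them $B,A,D,C,Z$. There is a matrix $H$ with $d+\mu=n-\rho-t$ rows such that $HD=0$ and $HA$ has full row rank. The matrix $HA\mat{P_1&P_2}$ is uniform. It has $x+\nu$ columns and at least $x+\nu+\sigma$ rows. By (\ref{eq:rank}), with probability at least $1-2\eta$ it has full column rank and $BP_2$ has rank $\mu$. Condition on such $P_1,P_2$.

Define $V'$ by (\ref{eq:shift}). It is independent of $(\Gamma,\Lambda)$. The event $W=w$ has probability $q^{-\mu m}$ and depends only on $V'$, so conditioning on it preserves this independence.

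On this event $HY=HAX$, which gives $\rs\Gamma\subseteq\rs Y$. Moreover,
\[
 \rs Y\subseteq\rs X+\rs Z\subseteq\rs\Gamma+U,\qquad U=\rs{V'}+\rs Z .
\]
The space $U$ has dimension at most $t+\nu$ and is independent of $\Lambda$. Thus $U\cap\Lambda=0$ with probability at least $1-\delta_1$, and then $\rs Y\cap\Lambda=\rs\Gamma$. Summing over the $q^{\mu m}$ values of $w$ gives a success probability of at least $(1-2\eta)(1-\delta_1)$.
\end{IEEEproof}

\section{Proposed Scheme}
\label{sec:scheme}

\subsection{Removing the Key}

Assume that $x>t$. Fix an integer $\tau>t+\nu$ and public invertible matrices $T_0,\dots,T_{L-1}\in\F^{m\times m}$. Let $Q_a$ consist of the first $\tau$ columns of $T_a$, and define the \emph{trap}
\[
 \Lambda_a=\{y\in\F^m: yQ_a=0\}.
\]
Put $m'=m-\tau-x$.

The encoder privately draws a uniform key $a\in\{0,\dots,L-1\}$. It maps the message at random to a payload $M\in\F^{x\times m'}$, in a way specified below, and sets
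\[
 \Gamma=\mat{0_{x\times\tau}&I_x&M}T_a^{-1}.
\]
It then transmits (\ref{eq:mask}).

The decoder looks for a key $b$ with
\begin{equation}\label{eq:test}
 \dim(\rs Y\cap\Lambda_b)\ge x .
\end{equation}
It multiplies a basis of this intersection by $T_b$ and reads $M$ from the reduced row echelon form.

\begin{proposition}\label{prop:key}
Suppose that the following two conditions hold.
\begin{enumerate}
\item Every subspace of dimension at most $t+\nu$ meets $\Lambda_a$ nontrivially for at most $\delta_1L$ keys $a$.
\item For every message, every key $a$ and every $b\ne a$,
\[
 \Pr\Big[\rank\Big(\mat{\Gamma\\V}Q_b\Big)\le t+\nu\ \Big|\ a\Big]\le\delta_2 .
\]
\end{enumerate}
Then, except with probability $2\eta+\delta_1+L\delta_2$, the true key is the only solution of (\ref{eq:test}) and the decoder recovers $M$.
\end{proposition}
\begin{IEEEproof}
Proposition~\ref{prop:trap} handles the true key. Let $b\ne a$ and put $\calX=\rs\Gamma+\rs V$, which has dimension at most $x+\nu$. If the rank in the second condition exceeds $t+\nu$, then
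\[
 \dim(\calX\cap\Lambda_b)\le x-t-1 .
\]
Whatever the adversary does, $\rs Y\subseteq\calX+\rs Z$, and $Z$ has only $t$ rows. Hence $\dim(\rs Y\cap\Lambda_b)\le x-1$. A union bound over $b$ completes the proof.
\end{IEEEproof}

\subsection{An Explicit Construction}

\begin{theorem}\label{thm:explicit}
Let $d>t$, $0<\eps<1$ and $q\ge12m^3/\eps^2$. There is an explicit $(k,\eps)$ scheme with
\[
 k\ge K-d-2 .
\]
Encoding and decoding take expected time polynomial in $N$, $m$ and $\log q$.
\end{theorem}
\begin{IEEEproof}
We may assume that $K>d+2$. Let $x$ attain the maximum in (\ref{eq:K}), and take
\[
 \sigma=0,\quad \tau=t+\mu+1,\quad L=\lceil3m^2/\eps\rceil,\quad T_a=T_m(\gamma^{am}).
\]
Since $mL\le4m^3/\eps<q-1$, all the evaluation points of all the $T_a$ are distinct.

Let $r=\min\{t+1,m'\}$. Let $J\in\F^{x\times m'}$ have ones in its first $r$ diagonal positions and zeros elsewhere. The payload is
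\[
 M=M_0+\theta J,
\]
where $\theta\in\F$ is uniform. The $(1,1)$ entry of $M_0$ is zero, so that $M$ reveals $\theta$. One further entry of $M_0$ stores the index $a$, and the rest store the message. Since $m'=\ell-x-1$, we have $k=xm'-2=K-x-2$.

By Lemma~\ref{lem:condense}, the first condition of Proposition~\ref{prop:key} holds with $\delta_1=m^2/L\le\eps/3$.

For the second condition, fix $b\ne a$ and let $R$ consist of the last $x+m'$ rows of $T_a^{-1}Q_b$. Denote these rows by $h_1,\dots,h_x,p_1,\dots,p_{m'}$. Row $i$ of $\Gamma Q_b$ is
\[
 h_i+\sum_j (M_0)_{ij}\,p_j,
\]
with $\theta p_i$ added when $i\le r$. Consider the leading $(t+1)\times(t+1)$ minor of $\Gamma Q_b$ as a polynomial in $\theta$. Its coefficient of $\theta^r$ is the corresponding minor of the rows
\[
 p_1,\dots,p_r,\ h_{r+1},\dots,h_{t+1}.
\]
Indeed, if $r<t+1$ then $r=m'$, so every $p_j$ can be eliminated from the later rows. This coefficient is nonzero by Lemma~\ref{lem:minors}.

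The matrix $VQ_b$ is uniform and independent of $\theta$. Stack it under the first $t+1$ rows of $\Gamma Q_b$. The resulting $\tau\times\tau$ determinant is a nonzero polynomial of degree at most $\tau$ in $\theta$ and the entries of $VQ_b$. By the Schwartz--Zippel lemma we may take $\delta_2=\tau/q$. The error probability is therefore at most
\[
 \frac{2}{q-1}+\frac{\eps}{3}+\frac{4m^3}{\eps q}\le\eps .
\]
Secrecy follows from Proposition~\ref{prop:secrecy}.

It remains to find the key without trying all $L$ candidates. Let the $e$ rows of $\bar Y$ be a basis of $\rs Y$, and let $Q(z)$ consist of the first $\tau$ columns of $T_m(z)$. Condition (\ref{eq:test}) says that $\rank\bar YQ(z)\le e-x$ at $z=\gamma^{bm}$.

On the event of Proposition~\ref{prop:key}, some key fails this test. Hence $\bar YQ(z)$ has a nonzero minor of order $e-x+1$ in $\F[z]$. Such a minor has degree at most $m^2$, can be found by elimination, and vanishes at $\gamma^{am}$. The decoder finds its roots \cite{CZ} and attempts decoding with $T_m(z)$ at each nonzero root $z$ that passes the test. It accepts only if the stored index $b$ satisfies $0\le b<L$ and $z=\gamma^{bm}$. An accepted root is then a key satisfying (\ref{eq:test}), so it is the true key.
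\end{IEEEproof}

Grouping $s$ consecutive symbols turns an $\F$-linear network into an $\mathbb{F}_{q^s}$-linear one. The explicit scheme can thus be used over any field, with a header $s$ times as long. The next construction avoids this factor.

\subsection{Arbitrary Fields}

For $0<\eps<1$, put $\delta=\eps/8$ and
\[
 L=\Big\lceil\frac{m^2\log_2q+\log_2(1/\delta)}{\delta}\Big\rceil,\qquad
 \lambda=\Big\lceil\log_q\frac{L^2}{\delta}\Big\rceil .
\]
Note that $\lambda=O(1+\log_q(m/\eps))$. The traps will be sampled once and published, as in Ahlswede's elimination technique \cite{Ahl}.

\begin{theorem}\label{thm:anyfield}
For every $q$, if $d>t+2\lambda$, there is a $(k,\eps)$ scheme with
\[
 k\ge K-5\lambda(n+m).
\]
Encoding and decoding take time polynomial in $N$, $m$, $\log q$ and $1/\eps$. Independent uniform invertible matrices $T_a$ give such a scheme with probability at least $1-\eps/4$.
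\end{theorem}
\begin{IEEEproof}
We may assume that $K>0$. Let $x^*$ attain the maximum in (\ref{eq:K}), and take
\[
 \sigma=\lambda,\qquad \tau=t+\nu+2\lambda,\qquad x=\min\{x^*,d-2\lambda\}.
\]
Then $x>t$, $m'=\ell-x-3\lambda$ and $x(\ell-x)\ge K-2\lambda m$. If $m'<2\lambda$, then $K\le5\lambda n+2\lambda m$ and there is nothing to prove. So assume that $m'\ge2\lambda$.

\emph{The traps.} A fixed nonzero vector lies in $\Lambda_a$ with probability at most $q^{-\tau}$. A fixed subspace of dimension at most $t+\nu$ therefore meets $\Lambda_a$ nontrivially with probability at most $q^{-2\lambda}\le\delta$. The number $\xi$ of keys for which it does so satisfies $\E\,2^\xi\le(1+\delta)^L\le4^{\delta L}$. Hence
\[
 \Pr[\xi>3\delta L]\le2^{-\delta L}\le\delta q^{-m^2}.
\]
There are at most $q^{m^2}$ subspaces. Thus the first condition of Proposition~\ref{prop:key} holds with $\delta_1=3\delta$, except with probability $\delta$.

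For $a\ne b$, the expected number of nonzero vectors in $\Lambda_a\cap\Lambda_b$ is at most $q^{m-2\tau}$. Put $g=\max\{0,m-2\tau\}+\lambda$. By Markov's inequality and a union bound,
\begin{equation}\label{eq:pairs}
 \dim(\Lambda_a\cap\Lambda_b)<g\quad\text{for all }a\ne b,
\end{equation}
except with probability $L^2q^{-\lambda}\le\delta$. Fix traps with both properties.

\emph{The payload.} Let $M=M_0+J$, where $J$ is a uniform Hankel matrix. The first row and last column of $M_0$ are zero, so that $M$ reveals $J$. The other entries of $M_0$ store the message. This gives
\[
 k=(x-1)(m'-1)\ge K-5\lambda(n+m).
\]

\emph{Wrong keys.} For every nonzero $u\in\F^x$, the vector $uJ$ is uniform. Hence a fixed nonzero vector of $\Lambda_a$ lies in $\rs\Gamma$ with probability at most $q^{-m'}$. By (\ref{eq:pairs}), the expected number of nonzero vectors in $\rs\Gamma\cap\Lambda_b$ is at most $q^{g-m'}$. If $\rank\Gamma Q_b\le t$, this intersection has dimension at least $x-t$. Therefore
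\[
 \Pr[\rank\Gamma Q_b\le t]\le2q^{g-m'-x+t}\le2q^{-\lambda}.
\]
The last step holds because the exponent equals $\lambda+\max\{t-x-m',\,t-\tau\}$.

Given $t+1$ independent rows of $\Gamma Q_b$, the $\nu$ uniform rows of $VQ_b$ are independent modulo them, except with probability $q^{1-2\lambda}\le q^{-\lambda}$. So we may take $\delta_2=3q^{-\lambda}$. The error probability is at most $2\eta+3\delta+3Lq^{-\lambda}\le8\delta$, and the leakage is at most $\eta\le\delta$. The decoder tests all $L$ keys.
\end{IEEEproof}

For fixed $q$, with $m$, $t$, $\mu$ and $\rho$ proportional to $n$ and $\eps$ inverse polynomial, the loss in Theorem~\ref{thm:anyfield} is $O(n\log n)$. A nonzero $K$ in this regime is generically of order $n^2$.

\section{Converse Results}
\label{sec:converse}

We first recall the attack that gives the threshold in \cite{Zhang,Li}.

\begin{proposition}\label{prop:zero}
If $d\le t$ and $\eps<1/3$, every $(k,\eps)$ scheme has $k=0$.
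\end{proposition}
\begin{IEEEproof}
Partition the rows into sets $I_0,I,I_1,I_2$ of sizes at most $\rho,\mu,t,t$. The rows in $I_0$ are lost, and the adversary reads $w=X_I$. Let $s\ne s'$ be messages.

Under $s$, the adversary samples an encoding of $s'$ conditioned on agreeing with $w$, and uses it to overwrite $I_2$. Under $s'$, it samples an encoding of $s$ in the same way and overwrites $I_1$. Given $w$, the output has the same law in both cases. By secrecy, the two laws of $w$ have common mass at least $1-\eps$. The two error probabilities thus sum to at least $1-\eps>2\eps$, which is impossible.
\end{IEEEproof}

\begin{theorem}\label{thm:converse}
If $d>t$ and $\eps\le1/500$, every $(k,\eps)$ scheme satisfies
\[
 k\le K+\log_q(350n).
\]
\end{theorem}
\begin{IEEEproof}
All the attacks have the following form. The adversary draws a uniform invertible matrix $G$ and reads the first $\mu$ rows of $GX$. It leaves the next $d$ rows alone, overwrites the next $t$ rows by $Z$, and drops the last $\rho$ rows. It then pads the result with zeros to $N$ rows and multiplies by another uniform invertible matrix.

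Let $\calX$ be the span of the first $\mu+d$ rows of $GX$. Given its row space $\calY=\calX+\rs Z$, the matrix $Y$ is uniform and independent of everything else. The decoder therefore outputs $s$ with some probability $\pi(s|\calY)$, where $\sum_s\pi(s|\calY)\le1$.

Put $\omega=(G,W)$. Write $\E_0$ for expectation under the law of $\omega$ for one fixed message. By secrecy, changing the message changes the expectation of a function of $\omega$ with values in $[0,1]$ by at most $\eps$.

Call $(G,X)$ \emph{generic} if the first $\min\{\rank X,\mu+d\}$ rows of $GX$ are independent. For every $X$, drawing the rows of $G$ in turn shows that this has probability at least $\prod_{i\ge1}(1-q^{-i})>1/4$. Let $\calE$ be the event that $(G,X)$ is generic and $\rank X\le t+\mu$. Call a message \emph{low} if $\calE$ has probability at least $1/8$ under it, and \emph{high} otherwise.

\emph{Low messages.} On $\calE$ we have $\calX=\rs X$ and $\rank X-\rank W\le t$. Put $g_s(\omega)=\Pr[\calE|\omega,s]$, taking this to be zero if $\omega$ cannot occur under $s$. For a low message, $\E_0g_s\ge c$, where $c=1/8-\eps$.

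Suppose that there are $r>150$ low messages. Summing over them, we have $\E_0(\sum_sg_s)^2\ge r^2c^2$, and the diagonal terms contribute at most $r$. Hence two distinct low messages satisfy
\begin{equation}\label{eq:overlap}
 \E_0\,g_sg_{s'}\ge c^2-1/r>4\eps .
\end{equation}

Under $s$, the adversary samples an encoding $X'$ of $s'$ conditioned on $\omega$. If $(G,X')$ satisfies $\calE$, it chooses $Z$ with $\rs W+\rs Z=\rs{X'}$. Under $s'$ it does the same with the roles exchanged. Given $\omega$, the pair of encodings has the same law in both experiments. When both encodings satisfy $\calE$, the received space is $\rs X+\rs{X'}$ in both.

The two conditional error probabilities given $\omega$ therefore sum to at least $g_s(\omega)g_{s'}(\omega)$. By reliability and secrecy, each has $\E_0$-expectation at most $2\eps$. This contradicts (\ref{eq:overlap}), so there are at most $150$ low messages.

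\emph{High messages.} Now let $Z$ be uniform. With probability at least $1/8$, the pair $(G,X)$ is generic and $\rank X>t+\mu$. In that case $\rank W=\mu$ and $\dim\calX=\mu+x$ for some $t<x\le d$. With further conditional probability at least $1/4$, we have $\dim\calY=\min\{m,\mu+t+x\}$.

If $\rank W=\mu$, let $\calF(\omega)$ be the family of subspaces that contain $\rs W$ and have dimension $m$, or $\mu+t+x$ for some $t<x\le d$. Otherwise let $\calF(\omega)$ be empty. We have shown that $\calY\in\calF(\omega)$ with probability at least $1/32$.

The equality $\calY=\calU$ requires $\rs Z\subseteq\calU$. Given $G$ and $X$, it therefore has probability at most $\beta(\calU)=q^{-t(m-\dim\calU)}$. Counting subspaces of $\F^m/\rs W$ gives
\[
 \sum_{\calU\in\calF(\omega)}\beta(\calU)
 \le1+\sum_{t<x\le d}4q^{(t+x)(\ell-x)-t(\ell-x)}\le5nq^K .
\]
Define
\[
 F_s(\omega)=\min\Big\{1,\sum_{\calU\in\calF(\omega)}\beta(\calU)\pi(s|\calU)\Big\}.
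\]
Given $\omega$ and $s$, this bounds the probability that $\calY\in\calF(\omega)$ and decoding is correct. Thus every high message satisfies
\[
 \E_0F_s\ge1/32-2\eps\ge1/40 .
\]
On the other hand, $\sum_sF_s(\omega)\le5nq^K$ for every $\omega$. There are consequently at most $200nq^K$ high messages, and $|\calS|\le350nq^K$.
\end{IEEEproof}

\section{Extension to Coherent Network Coding}
\label{sec:coherent}

We now take the channel of \cite{SK}, in which $\rho=0$, the errors are additive and the destination knows $A$. As before, the errors depend only on the adversary's view. After applying a left inverse of $A$, the destination has
\[
 Y=X+E,\qquad \rank E\le t .
\]
Here $d=n-t-\mu$.

\begin{theorem}\label{thm:coherent}
Let $d>0$, $m>t$ and $0<\eps<1/2$. Every $(k,\eps)$ scheme for this channel satisfies
\[
 k\le d(m-t)+\log_q\frac{4}{1-2\eps}.
\]
If $n>t+2\mu$, $m\ge2t+3$ and $q\ge10(n+m)^4/\eps^2$, there is an explicit $(k,\eps)$ scheme with
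\[
 k\ge d(m-t-1)-2,
\]
running in expected time polynomial in $N$, $m$ and $\log q$.
\end{theorem}
\begin{IEEEproof}
Put $n'=n-\mu$.

\emph{Converse.} The adversary reads the first $\mu$ rows and adds a uniform matrix of rank $t$ to the others. There are at least $q^{t(n'+m-t)}/4$ such matrices. Given $W$, there are $q^{n'm}$ possible outputs, each of probability at most $4q^{-t(n'+m-t)}$. The argument for high messages, applied to all these outputs, gives $(1-2\eps)|\calS|\le4q^{d(m-t)}$.

\emph{Encoding.} We may assume that $d(m-t-1)>2$. Let $L=\lceil4(n+m)^2/\eps\rceil$, and draw a key $a<L$ and $\theta\in\F$ uniformly. Put
\[
 T_a=T_m(\gamma^{am}),\qquad S_a=T_n(\gamma^{am})^{\mathsf T},
\]
and let $\bar S_a$ consist of the first $n'$ rows of $S_a$. The encoder chooses $X$ so that the last $\mu$ rows of $S_aXT_a$ are uniform and
\[
 \bar S_aXT_a=\mat{0_{t\times(t+1)}&J_1\\0_{d\times(t+1)}&M+J_2}.
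\]

Here $J_1$ and $J_2$ are the top $t$ and bottom $d$ rows of a matrix $J(\theta)$, with rows $1,\dots,n'$ and columns $0,\dots,m-t-2$. Column $0$ holds $\theta$ in row $t+1$ and zeros elsewhere. For $j\ge1$, the $(i,j)$ entry is $c_{ij}\theta^{i+j}$, where $(c_{ij})$ is a fixed Cauchy matrix. The top left entry of $M$ is zero, one entry stores $a$, and the rest store the message.

\emph{Secrecy.} Fix the coins and $w$, and with them $B$ and $E$. Write $E=D'Z'$, where $D'$ has full column rank and $Z'$ has full row rank. Call $a$ \emph{good} if the following three conditions hold:
\begin{itemize}
\item $\bar S_a$ is injective on $\ker B$;
\item the first $t$ rows of $S_aD'$ have full column rank;
\item the first $t+1$ columns of $Z'T_a$ have full row rank.
\end{itemize}
By Lemma~\ref{lem:condense}, at most $2n^2+m^2\le\eps L/2$ keys are not good.

For a good key, the $\mu$ uniform rows determine $BX$ bijectively. Hence $W=w$ has probability $q^{-\mu m}$ for every message and every $\theta$. Secrecy follows as in Proposition~\ref{prop:secrecy}. For reliability, it suffices to bound by $\eps/2$ the failure probability over $\theta$, given a good key and $W=w$.

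\emph{The true key.} Split $\bar S_aYT_a$ into blocks $Y_{ij}$ as above. By goodness there is a matrix $\Phi$ with $\Phi Y_{11}=Y_{21}$. Any such $\Phi$ maps the top $t$ rows of $\bar S_aD'$ to its bottom $d$ rows. Therefore
\[
 Y_{22}-\Phi Y_{12}=M+J_2-\Phi J_1 .
\]
The top left entry of this matrix is $\theta$. This determines $J$, and then $M$.

\emph{Wrong keys.} The decoder accepts a key $b$ if the first $t+1$ columns of $\bar S_bYT_b$ have rank at most $t$. The true key always passes.

Let $\Pi$ be the $n\times n'$ matrix with $B\Pi=0$ and $\bar S_a\Pi=I$. Given $W=w$, we have
\[
 X=X_0+\Pi\mat{0&J(\theta)}T_a^{-1},
\]
where $X_0$ does not depend on $\theta$. For $b\ne a$, the tested matrix therefore has the form
\[
 Y_0(\theta)+G\,[c_{ij}\theta^{i+j}]\,R .
\]
The entries of $Y_0$ have degree at most one and include the contribution of column $0$. The matrix $G=\bar S_b\Pi$ has rank at least $n'-\mu\ge t+1$. The matrix $R$ is an $(m-t-2)\times(t+1)$ submatrix of $T_a^{-1}T_b$, so it has rank $t+1$ by Lemma~\ref{lem:minors}.

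By row operations, obtain $t+1$ rows from $G$ whose last nonzero entries are ones in distinct positions $i_1,\dots,i_{t+1}$. By column operations, do the same for the columns of $R$, with positions $j_1,\dots,j_{t+1}$. Apply these operations to the tested matrix. Its $(u,v)$ entry then has degree $i_u+j_v\ge2$ and leading coefficient $c_{i_uj_v}$.

Every square submatrix of a Cauchy matrix is nonsingular, so the determinant is a nonzero polynomial of degree at most $(t+1)(n+m)$. Some wrong key thus passes with probability at most $L(n+m)^2/q\le\eps/2$. The key is found by root finding and checked against the stored index, as in Theorem~\ref{thm:explicit}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

Against an adversary that reads $\mu$ links and overwrites $t$ links, the secret message size of a noncoherent linear network is given by (\ref{eq:K}) at every packet length, up to the additive terms in Theorems~\ref{thm:explicit}, \ref{thm:anyfield} and~\ref{thm:converse}. The gain of $t$ packets over zero-error coding, previously available only with very long packets, is achieved in polynomial time with essentially the ordinary header.

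Three questions remain. We have not determined the limit at finite packet length under perfect secrecy. For the coherent channel with $n\le t+2\mu$, we have only the upper bound of Theorem~\ref{thm:coherent}. Finally, the traps in Theorem~\ref{thm:anyfield} are sampled at random, and an explicit family over $\mathbb{F}_2$ with the same parameters would be of interest.

\end{document}
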